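\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{coco}{Compression Condition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[A direct proof of distributional inequalities]{A direct proof of the distributional inequalities for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the distributional Stein, dual Doob, martingale transform and Burkholder-Gundy inequalities of Jiao, Sukochev, Wu and Zanin. All of them are derived from an $L_2$-estimate for Cuculescu's projection and one telescoping sum. No martingale inequality is assumed, and the argument uses neither extrapolation nor Khintchine inequalities.
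\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with estimates for the singular value functions of noncommutative martingales. Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau.$ Let $(\M_k)_{k\geq0}$ be an increasing sequence of von Neumann subalgebras, with weak$^{\ast}$ dense union and trace preserving conditional expectations $\E_k.$ Put $\E_{-1}=0$ and $d_k=\E_k-\E_{k-1}.$

The Burkholder-Gundy and Stein inequalities in $L_p(\M)$ are due to Pisier and Xu \cite{PX}, the Doob inequality to Junge \cite{Junge}, and the weak type $(1,1)$ estimate for martingale transforms to Randrianantoanina \cite{R1}. The optimal orders of the constants were found in \cite{JX,R1,R2}. Jiao, Sukochev, Wu and Zanin \cite{JSWZ} showed that behind these norm estimates lie inequalities between singular value functions, governed by the Calder\'on operator $S$ and the dual Ces\`aro operator $C^{\ast}.$ Their main results are the four theorems below. The notation is explained in Section \ref{prelims section}, and $c_{\rm abs}$ is an absolute constant.

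\begin{thm}\label{stein thm} {\rm [Distributional Stein inequality]} If $(x_k)_{k\geq0}\subset\Lambda_{\log}(\M),$ then
$$\mu^{\frac12}\Big(\sum_{k\geq0}|\E_kx_k|^2\Big)\leq c_{\rm abs}S\mu^{\frac12}\Big(\sum_{k\geq0}|x_k|^2\Big).\eqno{\rm (DST)}$$
\end{thm}

\begin{thm}\label{doob thm} {\rm [Distributional dual Doob inequality]} If $(a_k)_{k\geq0}$ are positive elements of $(L_1+L_\infty)(\M),$ then
$$\mu\Big(\sum_{k\geq0}\E_ka_k\Big)\prec\prec c_{\rm abs}\Big(C^{\ast}\mu^{\frac12}\Big(\sum_{k\geq0}a_k\Big)\Big)^2.\eqno{\rm (DDD)}$$
\end{thm}

\begin{thm}\label{mt thm} {\rm [Distributional martingale transform estimate]} If $x\in\Lambda_{\log}(\M)$ and $\epsilon_k=\pm1,$ then the series below converges in measure and
$$\mu\Big(\sum_{k\geq0}\epsilon_kd_kx\Big)\leq c_{\rm abs}S\mu(x).\eqno{\rm (DMT)}$$
\end{thm}

\begin{thm}\label{bg thm} {\rm [Distributional Burkholder-Gundy inequalities]} Let $x\in\Lambda_{\log}(\M),$ and write $x_k=d_kx$ and $\sigma=(\sum_{k\geq0}x_k^{\ast}x_k+x_kx_k^{\ast})^{\frac12}.$
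\begin{enumerate}[{\rm (i)}]
\item If $x\in(L_2+L_\infty)(\M),$ then
$$\mu^2(\sigma)\prec\prec c_{\rm abs}(C^{\ast}\mu(x))^2.\eqno{\rm (Lower\mbox{-}DBG)}$$
\item If $\sigma\in(\Lambda_{\log}\cap(L_2+L_\infty))(\M),$ then $x\in(L_2+L_\infty)(\M)$ and
$$\mu^2(x)\prec\prec c_{\rm abs}(C^{\ast}\mu(\sigma))^2.\eqno{\rm (Upper\mbox{-}DBG)}$$
\end{enumerate}
\end{thm}

Sums of positive operators are understood as suprema. An inequality is void if the sum on its right does not exist or its right hand side is infinite. Otherwise, the existence of the sum on its left is part of the assertion.

The proof in \cite{JSWZ} develops two extrapolation theorems and applies them to the $L_p$-inequalities with constants of optimal order. It also needs weak type estimates based on Gundy's decomposition \cite{PR}, Junge's factorisation of conditional expectations \cite{Junge}, and Khintchine type results for free generators \cite{HP,DR}. We prove the four theorems without any of these tools, using only standard facts of noncommutative integration and the convergence of martingales in $L_1.$

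Our method has two steps. First, an integrable martingale becomes small in $L_2$ when it is compressed by Cuculescu's projection (Proposition \ref{compression prop}). Second, if a family $(z_k)$ can be compressed in this way at every scale, then $\sum_k\tau(x_kz_k)$ is controlled by $C^{\ast}$ applied to the square function of $(x_k)$ (Proposition \ref{summation prop}). Three choices of $(z_k)$ give a quadratic estimate for martingale transforms, (Upper-DBG) and (DDD). The other inequalities follow quickly from the estimate for transforms and the first step.

Several of the ideas come from earlier work. Proposition \ref{compression prop} is essentially contained in \cite[Section 3]{R1}, which builds on Cuculescu's construction \cite{Cuc}. We follow that argument, shortened by the classical energy computation for bounded supermartingales. Families of projections at geometrically spaced levels appear in \cite{R2,Dirksen,CR} and in the good-$\lambda$ approach to the $L_p$-inequalities \cite{JOW}. In particular, Cadilhac and Ricard \cite{CR} use them to majorise $(\E_ke)_{k\geq0}$ for a projection $e,$ which is close to our treatment of (DDD). Two consecutive levels are compared on the infimum of their projections in the recent paper \cite{JOWZ}. Obtaining a bound by $S$ from weak type estimates and duality goes back to Calder\'on \cite{Cal}; see \cite[Theorem 14]{STZ} for a noncommutative form. Together with \cite{R1}, that principle offers another route to (DST) and (DMT). Finally, the reduction of Stein's inequality to a martingale transform is Bourgain's device \cite{Bourgain}, used in this setting in \cite{JX,R1}. Our contribution is Proposition \ref{summation prop} and the derivation of all four theorems from it.

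Section \ref{prelims section} fixes notation and records two elementary lemmas. The two steps occupy Sections \ref{compression section} and \ref{summation section}, and the theorems are deduced in Section \ref{main section}.

\section{Preliminaries}\label{prelims section}

The notation $A\lesssim B$ means $A\leq c_{\rm abs}B.$ We omit $\M$ from the notation for operator spaces when no confusion can arise.

\subsection{Generalised singular value functions}

For $x$ in the algebra $L_0(\M)$ of $\tau$-measurable operators, let
$$\mu(t,x)=\inf\{s>0:\ \tau(\chi_{(s,\infty)}(|x|))\leq t\},\quad t>0.$$
We write $f\prec\prec g$ for decreasing functions $f,g\geq0$ if $\int_0^tf\leq\int_0^tg$ for all $t>0.$ Besides the elementary properties of $\mu,$ we use the following facts (see \cite{FK,DPS}).
\begin{enumerate}[{\rm (F1)}]
\item $\mu(s+t,x+y)\leq\mu(s,x)+\mu(t,y).$ If $e$ is a projection and $\tau(e)\leq t,$ then $\mu(t,xe)=\mu(t,ex)=0.$
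\item If $\M$ has no minimal projections and $a\geq0,$ then $\int_0^t\mu(s,a)ds$ is the supremum of $\tau(eae)$ over all projections $e$ with $\tau(e)\leq t.$
\item $L_0(\M)$ is complete for convergence in measure, and $x_n\to x$ in measure if and only if $\mu(t,x_n-x)\to0$ for all $t>0.$ In this case, $\mu(t,x)\leq\liminf_n\mu(t,x_n).$
\item If $0\leq a_n\uparrow$ and $\sup_n\mu(t,a_n)<\infty$ for all $t>0,$ then $a=\sup_na_n$ exists in $L_0(\M)$ and $\mu(a_n)\uparrow\mu(a).$
\end{enumerate}
Passing to $\M\bar\otimes L_\infty(0,1),$ with the filtration $\M_k\bar\otimes L_\infty(0,1),$ does not change any singular value function. We therefore assume that $\M$ has no minimal projections.

Every $y\in L_0(\M)$ can be written as $y_1-y_2+i(y_3-y_4),$ where the \emph{four positive parts} $y_l\geq0$ satisfy $\|y_l\|_p\leq\|y\|_p$ for $1\leq p\leq\infty.$ For $t>0,$ set
$$N_t(x)=\Big(\int_0^t\mu^2(s,x)ds\Big)^{\frac12},\qquad \Y_t=\{0\leq y\in L_1\cap L_\infty:\ \|y\|_2\leq1,\ \|y\|_1\leq\sqrt t\}.$$
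Note that $x\in L_2+L_\infty$ if and only if $N_t(x)<\infty.$

\begin{lem}\label{duality lemma} If $x\in L_1+L_\infty,$ then $N_t(x)\leq4\sup_{y\in\Y_t}|\tau(xy)|.$
\end{lem}
\begin{proof} By (F2), $N_t(x)$ is the supremum of $\|xe\|_2$ over projections with $\tau(e)\leq t.$ Here $xe\in L_1,$ and $\|xe\|_2$ (finite or not) is the supremum of $|\tau(xev)|$ over $v\in L_2\cap L_\infty$ with $\|v\|_2\leq1.$ Since $\|ev\|_2\leq1$ and $\|ev\|_1\leq\sqrt t,$ the four positive parts of $ev$ belong to $\Y_t.$
\end{proof}

\subsection{Martingales}

Each $\E_k$ acts on $L_1+L_\infty$ and is a positive contraction on every $L_p,$ $1\leq p\leq\infty.$ The maps $d_k$ are idempotent and symmetric for the pairing $\tau(xy).$ On $L_2$ they are mutually orthogonal projections. Since $\E_nx\to x$ in $L_1$ for $x\in L_1,$ we have
\begin{equation}\label{weak convergence}
\tau((\E_nx)y)\to\tau(xy),\quad x\in L_1+L_\infty,\quad y\in L_1\cap L_\infty.
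\end{equation}
For $\epsilon\in[-1,1]^{n+1},$ we write $T_\epsilon=\sum_{k=0}^n\epsilon_kd_k.$ None of the constants below depends on $n$ or $\epsilon.$

\subsection{Ces\`aro and Calder\'on operators}

For $f\geq0$ on $(0,\infty),$ let
$$(Cf)(t)=\frac1t\int_0^tf(s)ds,\qquad (C^{\ast}f)(t)=\int_t^\infty f(s)\frac{ds}{s},\qquad S=C+C^{\ast}.$$
The space $\Lambda_{\log}(\M)$ consists of those $x$ for which $\int_0^\infty\mu(s,x)\frac{ds}{1+s}<\infty,$ that is, for which $S\mu(x)$ is finite. Set
$$\Phi_t(x)=\Big(\int_0^t(C^{\ast}\mu(x))^2(s)ds\Big)^{\frac12}.$$
Thus $\mu^2(y)\prec\prec c^2(C^{\ast}\mu(x))^2$ means that $N_t(y)\leq c\,\Phi_t(x)$ for all $t>0.$ On $(0,t)$ we have $C^{\ast}f=C^{\ast}(f\chi_{(0,t)})+(C^{\ast}f)(t).$ Hence Hardy's inequality $\|C^{\ast}f\|_2\leq2\|f\|_2$ gives
\begin{equation}\label{phi upper}
\Phi_t(x)\leq2N_t(x)+\sqrt t\,(C^{\ast}\mu(x))(t).
\end{equation}
In particular, $\Phi_t(x)$ is finite for $x\in\Lambda_{\log}\cap(L_2+L_\infty).$

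\begin{lem}\label{scalar lemma} If $x\in L_0(\M)$ and $t>0,$ then $\sum_{j\geq0}2^{-j}N_{4^jt}(x)\leq10\,\Phi_t(x).$
\end{lem}
\begin{proof} Let $f=\mu(x).$ As $f$ decreases and $\log4>1,$ we have $\sum_{i\geq1}f(4^is)\leq(C^{\ast}f)(s).$ It follows that
$$\sqrt t\,f(t)\leq N_t(x)\leq2\Big(\int_0^tf^2(4s)ds\Big)^{\frac12}\leq2\Phi_t(x),\qquad \sqrt t\sum_{i\geq1}f(4^it)\leq\Phi_t(x).$$
Cutting $(0,4^jt)$ at the points $4^it$ gives $N_{4^jt}(x)\leq N_t(x)+\sqrt{3t}\sum_{0\leq i<j}2^if(4^it).$ Therefore,
$$\sum_{j\geq0}2^{-j}N_{4^jt}(x)\leq2N_t(x)+\sqrt{3t}\sum_{i\geq0}f(4^it)\leq(4+3\sqrt3)\Phi_t(x).$$
\end{proof}

\section{Compression by Cuculescu's projection}\label{compression section}

In this section, we prove the one estimate for martingales on which the paper rests.

\begin{prop}\label{compression prop} Let $0\leq y\in L_1,$ $\lambda>0$ and $n\geq0.$ There is a projection $q\in\M$ with $\tau(1-q)\leq\|y\|_1/\lambda$ such that
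\begin{enumerate}[{\rm (i)}]
\item $q(\E_ky)q\leq\lambda$ for $0\leq k\leq n;$
\item $\|q(T_\epsilon y)q\|_2^2\leq8\lambda\|y\|_1$ for all $\epsilon\in[-1,1]^{n+1};$
\item $\sum_{k=0}^n\|q(d_ky)q\|_2^2\leq8\lambda\|y\|_1.$
\end{enumerate}
\end{prop}
\begin{proof} Let $p_{-1}=1$ and define, for $0\leq k\leq n,$
$$h_k=p_{k-1}(\E_ky)p_{k-1},\qquad p_k=p_{k-1}-\chi_{(\lambda,\infty)}(h_k),\qquad w_k=p_k(\E_ky)p_k.$$
The $p_k\in\M_k$ are decreasing projections. Put $q=p_n.$ Summing the inequalities
$$\lambda\tau(p_{k-1}-p_k)\leq\tau((p_{k-1}-p_k)h_k)=\tau((p_{k-1}-p_k)y)$$
gives $\lambda\tau(1-q)\leq\|y\|_1.$ Since $w_k=h_k\chi_{[0,\lambda]}(h_k),$ we have $0\leq w_k\leq\lambda$ and $w_k\leq h_k.$ This proves (i) and shows that $w_k\in L_1\cap L_\infty.$

Set $w_{n+1}=0$ and
$$m_k=w_k-\E_{k-1}w_k,\qquad c_k=w_k-\E_kw_{k+1},\qquad 0\leq k\leq n.$$
The $m_k$ are orthogonal in $L_2.$ The $c_k$ are positive, because $\E_kw_{k+1}\leq\E_kh_{k+1}=w_k$ for $k<n.$ Moreover, $\sum_km_k=\sum_kc_k;$ call this sum $m.$ Shifting an index, we obtain
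\begin{align*}
\|m\|_2^2&=\sum_{k=0}^n\big(\|w_k\|_2^2-\|\E_{k-1}w_k\|_2^2\big)=\sum_{k=0}^n\big(\|w_k\|_2^2-\|\E_kw_{k+1}\|_2^2\big)\\
&=\sum_{k=0}^n\tau\big(c_k(w_k+\E_kw_{k+1})\big)\leq2\lambda\sum_{k=0}^n\tau(c_k)=2\lambda\tau(w_0)\leq2\lambda\|y\|_1.
\end{align*}
With $w_{-1}=c_{-1}=0,$ we have $q(d_ky)q=q(w_k-w_{k-1})q=q(m_k-c_{k-1})q.$ Hence
$$\|q(T_\epsilon y)q\|_2\leq\Big\|\sum_{k=0}^n\epsilon_km_k\Big\|_2+\Big\|\sum_{k=0}^n\epsilon_kc_{k-1}\Big\|_2\leq2\|m\|_2.$$
Here the first sum is estimated by orthogonality, and the second by expanding the square and using $\tau(c_jc_k)\geq0.$ This proves (ii). Averaging (ii) over $\epsilon\in\{-1,1\}^{n+1}$ gives (iii).
\end{proof}

\section{Summation over scales}\label{summation section}

Let $t,K>0.$ We consider finite families $(z_k)_{k=0}^n\subset L_1\cap L_2$ with the following property.

\begin{coco} There are projections $q_0=1,q_1,q_2,\dots$ in $\M$ such that
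$$\tau(1-q_j)\leq4^jt,\qquad\Big(\sum_{k=0}^n\|q_jz_kq_j\|_2^2\Big)^{\frac12}\leq2^{-j}K,\qquad j\geq0.$$
\end{coco}

The projections need not commute or decrease.

\begin{prop}\label{summation prop} Suppose that $(z_k)_{k=0}^n$ satisfies the Compression Condition with parameters $(t,K).$ If $(x_k)_{k=0}^n\subset L_2+L_\infty$ and $\sigma=(\sum_{k=0}^nx_k^{\ast}x_k+x_kx_k^{\ast})^{\frac12},$ then
$$\Big|\sum_{k=0}^n\tau(x_kz_k)\Big|\leq34K\,\Phi_t(\sigma).$$
\end{prop}
\begin{proof} We may assume that $\Phi_t(\sigma)<\infty.$ Then $\mu(s,x_k)\leq\mu(s,\sigma)\to0$ as $s\to\infty,$ so $x_k$ is the sum of an element of $L_2$ and an element of arbitrarily small uniform norm. The sequence $(q_jz_kq_j)_{j\geq0}$ tends to $0$ in $L_2$ and is bounded in $L_1.$ Thus $\tau(x_kq_jz_kq_j)\to0,$ and
$$\sum_k\tau(x_kz_k)=\sum_{j\geq0}\sum_k\tau(x_kv_{jk}),\qquad v_{jk}=q_jz_kq_j-q_{j+1}z_kq_{j+1}.$$

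Fix $j$ and let $r=q_j\wedge q_{j+1}.$ Then $\tau(1-r)\leq5\cdot4^jt$ and $rv_{jk}r=0.$ We may therefore replace $x_k$ in $\tau(x_kv_{jk})$ by
$$x_k-rx_kr=(1-r)x_k+rx_k(1-r).$$
The two terms on the right are orthogonal in $L_2.$ By (F2),
$$\sum_k\|x_k-rx_kr\|_2^2\leq\tau\big((1-r)\sigma^2(1-r)\big)\leq N_{5\cdot4^jt}^2(\sigma)\leq5N_{4^jt}^2(\sigma).$$
Since $(\sum_k\|v_{jk}\|_2^2)^{\frac12}\leq\frac32\,2^{-j}K,$ the Cauchy-Schwarz inequality yields
$$\Big|\sum_k\tau(x_kv_{jk})\Big|\leq\frac{3\sqrt5}{2}K\,2^{-j}N_{4^jt}(\sigma).$$
It remains to sum over $j$ using Lemma \ref{scalar lemma}.
\end{proof}

\section{Proof of the main results}\label{main section}

We start with two consequences of the preceding sections.

\begin{lem}\label{test lemma} Let $y\in\Y_t.$ The family $(d_ky)_{k=0}^n$ and the one-element family $(T_\epsilon y)$ both satisfy the Compression Condition with parameters $(t,\sqrt8).$
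\end{lem}
\begin{proof} For $j=0,$ use the orthogonality of the $d_ky$ and $\|y\|_2\leq1.$ For $j\geq1,$ let $q_j$ be the projection of Proposition \ref{compression prop} with $\lambda=4^{-j}t^{-\frac12}.$ Then $\|y\|_1/\lambda\leq4^jt$ and $8\lambda\|y\|_1\leq8\cdot4^{-j}.$
\end{proof}

\begin{lem}\label{transform lemma} If $x\in L_2+L_\infty,$ then $N_t(T_\epsilon x)\lesssim\Phi_t(x).$
\end{lem}
\begin{proof} Let $\sigma=(x^{\ast}x+xx^{\ast})^{\frac12}.$ By (F1), $\mu(s,\sigma)\leq\sqrt2\,\mu(s/2,x).$ Since $C^{\ast}$ commutes with dilations, $\Phi_t(\sigma)\leq2\Phi_t(x).$ For $y\in\Y_t,$ Lemma \ref{test lemma} and Proposition \ref{summation prop} give
$$|\tau((T_\epsilon x)y)|=|\tau(xT_\epsilon y)|\lesssim\Phi_t(x).$$
Now apply Lemma \ref{duality lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bg thm}] Let $\sigma_n=(\sum_{k=0}^nx_k^{\ast}x_k+x_kx_k^{\ast})^{\frac12}.$

(i) Let $e$ be a projection with $\tau(e)\leq t.$ Averaging over $\epsilon\in\{-1,1\}^{n+1},$ and then using (F2) and Lemma \ref{transform lemma}, we get
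$$\tau(e\sigma_n^2e)=\mathbb{E}_\epsilon\big(\|(T_\epsilon x)e\|_2^2+\|(T_\epsilon x)^{\ast}e\|_2^2\big)\leq2\max_\epsilon N_t^2(T_\epsilon x)\lesssim\Phi_t^2(x).$$
By (F2), $N_t(\sigma_n)\lesssim\Phi_t(x),$ which is finite by \eqref{phi upper}. Let $n\to\infty$ and apply (F4) to the sequence $(\sigma_n^2).$

(ii) Since $|x_k|^2\leq\sigma^2,$ each $x_k$ belongs to $L_2+L_\infty.$ For $y\in\Y_t,$ Lemma \ref{test lemma} and Proposition \ref{summation prop} give
$$|\tau((\E_nx)y)|=\Big|\sum_{k=0}^n\tau(x_k\,d_ky)\Big|\lesssim\Phi_t(\sigma_n)\leq\Phi_t(\sigma).$$
By \eqref{weak convergence} and Lemma \ref{duality lemma}, $N_t(x)\lesssim\Phi_t(\sigma).$ This is (Upper-DBG). The right hand side is finite by \eqref{phi upper}, so $x\in L_2+L_\infty.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{doob thm}] Let $a=\sum_{k\geq0}a_k$ and $b_k=a_k^{\frac12}\in L_2+L_\infty.$ Fix $n$ and a projection $e$ with $\tau(e)\leq t,$ and let $h_k=\E_ke.$ Then $h_k\in L_1,$ $0\leq h_k\leq1,$ and
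$$I:=\tau\Big(e\Big(\sum_{k=0}^n\E_ka_k\Big)e\Big)=\sum_{k=0}^n\tau(h_ka_k)=\sum_{k=0}^n\|h_k^{\frac12}b_k\|_2^2<\infty.$$
We may assume that $I>0.$ Let $q_0=1.$ For $j\geq1,$ let $q_j$ be the projection of Proposition \ref{compression prop} with $y=e$ and $\lambda=4^{-j}.$ For all $j\geq0,$ we have $\tau(1-q_j)\leq4^jt$ and $\|q_jh_k^{1/2}\|_\infty^2=\|q_jh_kq_j\|_\infty\leq4^{-j}.$ The operators $z_k=h_kb_k\in L_1\cap L_2$ therefore satisfy
$$\sum_{k=0}^n\|q_jz_kq_j\|_2^2\leq4^{-j}\sum_{k=0}^n\|h_k^{\frac12}b_k\|_2^2=4^{-j}I.$$
This is the Compression Condition with parameters $(t,\sqrt I).$ Proposition \ref{summation prop}, with $x_k=b_k$ and $\sigma^2\leq2a,$ gives
$$I=\sum_{k=0}^n\tau(b_kz_k)\lesssim\sqrt I\,\Phi_t(a^{\frac12}).$$
Hence $I\lesssim\Phi_t^2(a^{\frac12}).$ Take the supremum over $e$ using (F2), and let $n\to\infty$ using (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt thm}] We first show that
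\begin{equation}\label{finite dmt}
\mu(T_\epsilon x)\lesssim S\mu(x),\quad x\in\Lambda_{\log},\quad\epsilon\in[-1,1]^{n+1}.
\end{equation}
Fix $t>0.$ For a nonzero positive $y\in L_1,$ take $\lambda=\|y\|_1/t$ in Proposition \ref{compression prop}, so that $\tau(1-q)\leq t.$ Since $T_\epsilon y=(1-q)T_\epsilon y+q(T_\epsilon y)(1-q)+q(T_\epsilon y)q,$ (F1) gives
$$\mu(3t,T_\epsilon y)\leq\mu(t,q(T_\epsilon y)q)\leq t^{-\frac12}\|q(T_\epsilon y)q\|_2\leq\sqrt8\,t^{-1}\|y\|_1.$$
Passing to the four positive parts, we get $\mu(12t,T_\epsilon y)\lesssim t^{-1}\|y\|_1$ for all $y\in L_1.$

As in \cite[Section 4]{JSWZ}, we cut $x=u|x|$ at the level $\mu(t,x):$
$$x=x'+x'',\qquad x'=u(|x|-\mu(t,x))_+,\qquad x''=u\min\{|x|,\mu(t,x)\}.$$
Then $\|x'\|_1\leq t(C\mu(x))(t).$ By \eqref{phi upper},
$$\Phi_t(x'')\leq\sqrt t\,\big(2\mu(t,x)+(C^{\ast}\mu(x))(t)\big)\leq2\sqrt t\,(S\mu(x))(t).$$
Using Lemma \ref{transform lemma} for $x'',$ we obtain
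$$\mu(13t,T_\epsilon x)\leq\mu(12t,T_\epsilon x')+t^{-\frac12}N_t(T_\epsilon x'')\lesssim(S\mu(x))(t)\leq13(S\mu(x))(13t).$$
The last step holds because $t(Sf)(t)=\int_0^\infty f(s)\min\{1,t/s\}ds$ increases with $t.$ This proves \eqref{finite dmt}.

For the infinite series, let $x^{(m)}=x\chi_{(1/m,m)}(|x|)\in L_2.$ The functions $\mu(x-x^{(m)})$ are dominated by $\mu(x)$ and tend to $0$ pointwise, so $(S\mu(x-x^{(m)}))(t)\to0.$ By (F1) and \eqref{finite dmt},
$$\mu\Big(2t,\sum_{k=l}^n\epsilon_kd_kx\Big)\lesssim t^{-\frac12}\Big(\sum_{k\geq l}\|d_kx^{(m)}\|_2^2\Big)^{\frac12}+(S\mu(x-x^{(m)}))(t).$$
Choosing first $m$ and then $l$ large, we see that the partial sums are Cauchy in measure. Now (F3) and \eqref{finite dmt} give (DMT).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stein thm}] Fix $n.$ Let $\rho_0,\dots,\rho_n$ be the coordinate functions on $\Omega=\{-1,1\}^{n+1},$ equipped with the uniform probability. Let $\mathcal A_k$ be the algebra generated by $\rho_0,\dots,\rho_k,$ with $\mathcal A_{-1}=\mathbb C.$ Let $\mathbb M$ be the algebra of $(n+1)\times(n+1)$ matrices, with the usual trace and matrix units $e_{kl}.$ In $\mathcal N=\M\otimes\mathbb M\otimes L_\infty(\Omega),$ consider the filtration
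$$\mathcal N_{2k}=\M_k\otimes\mathbb M\otimes\mathcal A_{k-1},\qquad\mathcal N_{2k+1}=\M_k\otimes\mathbb M\otimes\mathcal A_k,\qquad0\leq k\leq n,$$
continued by $\mathcal N$ itself. The martingale difference of index $2k+1$ of
$$X=\sum_{l=0}^nx_l\otimes e_{l0}\otimes\rho_l\in\Lambda_{\log}(\mathcal N)$$
is $\E_kx_k\otimes e_{k0}\otimes\rho_k.$ Thus $Y=\sum_{k=0}^n\E_kx_k\otimes e_{k0}\otimes\rho_k$ is a transform of $X$ with coefficients $0$ and $1,$ and \eqref{finite dmt} gives $\mu(Y)\lesssim S\mu(X).$ Since
$$|X|^2=\sum_{k=0}^n|x_k|^2\otimes e_{00}\otimes1,\qquad|Y|^2=\sum_{k=0}^n|\E_kx_k|^2\otimes e_{00}\otimes1,$$
this is (DST) for finite sums. The general case follows from (F4).
\end{proof}

\begin{rem} The $L_p$-inequalities from which \cite{JSWZ} starts are now consequences. Indeed, Hardy's inequalities state that $\|C\|_{L_p\to L_p}\leq p'$ and $\|C^{\ast}\|_{L_p\to L_p}\leq p,$ where $p'=\frac{p}{p-1}.$ They yield the Stein and martingale transform inequalities with constant $c_{\rm abs}\max\{p,p'\}$ for $1<p<\infty,$ the dual Doob inequality with constant $c_{\rm abs}p^2$ for $1\leq p<\infty,$ and both Burkholder-Gundy inequalities with constant $c_{\rm abs}p$ for $2\leq p<\infty.$
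\end{rem}

\end{document}
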